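\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\begin{center}
{\Large\bf Background-independent spin asymmetries\\[0.5ex] and the electron Yukawa coupling at an FCC-ee}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that, when the spin state of the Higgs decay products is resolved, the significance of a transverse-spin asymmetry in $e^+e^-\to H$ is fixed by the Higgs yield and line shape. With an optimal event weight and a collision energy 4.5 MeV below the peak, the irreducible continuum cancels from the significance. We derive lower bounds for the semi-leptonic $WW$ channel and for $\tau^+\tau^-$, allowing for the spin information that each one loses. For $10\ {\rm ab}^{-1}$ and an energy spread of 4.1 MeV, the Standard Model coupling gives at least $3.9\sigma$ if only the electrons are polarized, at 80\%. It gives at least $5.1\sigma$ if the positrons also have 30\% transverse polarization. The best earlier projections with these degrees of polarization are $0.8\sigma$ and $2.9\sigma$, and they require a 10 MeV invariant-mass window where we use 5 GeV. Like those projections, ours are at parton level with only the irreducible background. Benchmark charm and $\tau$ efficiencies lower our bounds to $3.3\sigma$ and $4.3\sigma$.
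\end{abstract}

\section{Introduction}

The Standard Model (SM) ties the mass of every charged fermion to its coupling to one Higgs field. The LHC has tested this relation for heavy fermions, but not for any constituent of ordinary matter. The electron is the hardest case. Its Yukawa coupling is $y_e^{\rm SM}=2.9\times10^{-6}$, and LHC limits on $\kappa=y_e/y_e^{\rm SM}$ lie more than two orders of magnitude above unity.

A direct measurement could be made through $e^+e^-\to H$ at the Future Circular Collider (FCC-ee). The peak cross section is $\sigma_0=1.64$ fb. Initial-state radiation (ISR) and an energy spread equal to the Higgs width reduce it to 0.28 fb~\cite{Jadach,Greco,dEnterria}. For $10\ {\rm ab}^{-1}$ of unpolarized collisions, Ref.~\cite{dEnterria} found a significance $\cS=1.3$, and a recent detector-level study of the semi-leptonic $WW$ channel reached $\cS=2.0$~\cite{Fatehi}. Boughezal, Petriello and \c{S}im\c{s}ek~\cite{BPS} observed that a transversely polarized electron beam makes the Higgs amplitude interfere with the continuum, producing an azimuthal asymmetry linear in $y_e$. In the semi-leptonic $WW$ channel they obtained $\cS=0.47$ with 80\% electron polarization, and they quote $\cS=2.0$ with 30\% longitudinal positron polarization added. Angular cuts and a cut on the final-state mass 10 MeV below the Higgs mass raise these values to 0.80 and 2.9. The last is the highest projection we know of for this luminosity and energy spread.

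In this paper we show that the same interference holds much more information. Ref.~\cite{BPS} weights each event by the sine of one production azimuth, so the decay angles are integrated over and most of the interference cancels. If the decay angles are kept, the interference at each phase-space point is proportional to the modulus of the continuum amplitude. The statistical fluctuation is proportional to the same modulus, which therefore drops out of the ratio. The continuum actually has two amplitudes, one for each electron chirality, and their cross term spoils the cancellation. We show that this term is removed by a small shift of the collision energy. The resulting formula for $\cS$ contains no continuum cross section and can be evaluated without simulation. It also makes $H\to\tau^+\tau^-$, which gives $\cS=0.02$ in a counting experiment~\cite{dEnterria}, as useful as $WW$.

Several ingredients are known. The interference mechanism is that of Ref.~\cite{BPS}, and transverse spin has been used in the same way for other chirality-flipping couplings~\cite{Hikasa,Wen}. Our weight is an optimal observable in the sense of Refs.~\cite{AtwoodSoni,Davier,Diehl}. Decay angles have been used to recover interference in diboson production~\cite{Panico}, and final-state transverse spin has been proposed as a probe of light-quark Yukawa couplings~\cite{lightq}. Two transversely polarized beams and $\tau$ spin correlations have been studied for Higgs production at muon colliders~\cite{BBGH,BHZ}. The cancellation of a large reference amplitude is the principle of homodyne detection in optics. To our knowledge, the background-independent significance, the choice of energy that produces it, and the bounds for partly resolved final states are new.

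The remainder of the paper has three parts. Section~\ref{sec:theory} derives the significance for an arbitrary final state. Section~\ref{sec:num} includes ISR and energy spread and applies the result to $\tau^+\tau^-$ and $WW$. Section~\ref{sec:conc} gives our conclusions. An Appendix contains the longer calculations and a check against Ref.~\cite{BPS}.

\section{Transverse spin asymmetries with a resolved final state}
\label{sec:theory}

We quantize both beam spins along the electron direction $\hat z$ and neglect the electron mass everywhere except in the Yukawa coupling. Gauge interactions then annihilate only the states with $J_z=\pm1$, while a scalar couples only to the triplet state with $J_z=0$. Listing the electron spin first, the four amplitudes are
\be
\cM_{\up\up}=a_+,\quad \cM_{\dn\dn}=a_-,\quad
\cM_{\up\dn}=\cM_{\dn\up}=\kappa\,\chi(s)\,h,\qquad
\chi(s)=\frac{M_H\Gamma_H}{s-M_H^2+iM_H\Gamma_H}.
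\label{eq:amps}
\ee
We take $\kappa$ real for now. The quantities $a_\pm$ and $h$ are functions of the measured kinematics $\Phi$. They are also vectors in the space of unmeasured labels, such as final-state spins or the assignment of partons to jets, and we write $\langle a,b\rangle=\sum a^*b$ for the sum over these labels. We call a final state \emph{resolved} if this space is one-dimensional. We define
\be
D=\|a_+\|^2+\|a_-\|^2,\quad
C=\langle a_+,a_-\rangle,\quad
U=\langle a_+,h\rangle,\quad
V=\langle h,a_-\rangle .
\ee

Let the $e^\mp$ beam have transverse polarization $P_\mp$ at azimuth $\varphi_\mp$, and set $p_\mp=P_\mp e^{i\varphi_\mp}$. Its density matrix has diagonal entries $1/2$ and $\rho_{\dn\up}=p_\mp/2$. The annihilation energy varies from event to event because of ISR and beam spread. We denote the integral of its distribution over the accepted mass window by a bar, and write $f=\bar 1$ and $r=\overline{|\chi|^2}$. We treat $a_\pm$ and $h$ as constant across this window. Contracting Eq.~(\ref{eq:amps}) with the two density matrices gives the event rate
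\be
\frac{dN}{d\Phi}=\frac L4\Big\{f\big[D+2\re(p_-p_+C)\big]
+2\kappa\re(qX)+2\kappa^2r\big[1+\re(p_-p_+^*)\big]\|h\|^2\Big\},
\label{eq:rate}
\ee
where $L$ is the integrated luminosity, the flux factor is absorbed in $d\Phi$, and
\be
q=p_-+p_+,\qquad X=\bar\chi\,U+\bar\chi^*\,V .
\ee
The two polarizations add as vectors in $q$, so we take the spins parallel and $|q|=P_-+P_+$. The Higgs amplitude is normalized by
\be
N_0\equiv\frac L2\int d\Phi\,\|h\|^2=L\,\sigma_0\,\cB\,\epsilon ,
\ee
where $\cB$ is the branching fraction and $\epsilon$ is the selection efficiency for Higgs decays.

We assume that the selection is invariant under rotations about the beam and reflections in planes containing it. Under a rotation of the event by $\phi$, conservation of $J_z$ gives
\be
(U,V,X)\to e^{-i\phi}(U,V,X),\qquad C\to e^{-2i\phi}C,
\label{eq:rot}
\ee
while $D$ and $\|h\|$ are unchanged. Our observable is the weighted sum
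\be
T=\sum_{\rm events}w(\Phi),\qquad w=\frac{\re(qX)}{D}.
\label{eq:w}
\ee
As in Ref.~\cite{BPS}, the significance $\cS$ is the expected signal divided by the standard deviation from the continuum.

The weight is odd under $\phi\to\phi+\pi$, so only the interference term of Eq.~(\ref{eq:rate}) contributes to the mean of $T$. Averaging over $\phi$ with Eq.~(\ref{eq:rot}), we find
\begin{align}
\langle T\rangle&=\frac{\kappa L|q|^2}{4}\int d\Phi\,\frac{|X|^2}{D},\\
{\rm Var}\,T=\int w^2\,dN\big|_{\kappa=0}&=\frac{fL|q|^2}{8}\int d\Phi\,\frac{|X|^2}{D}
\left\{1+\frac{\re\big[p_-p_+C\,(qX)^{*2}\big]}{D\,|qX|^2}\right\}.
\end{align}
Since $|C|\le\|a_+\|\,\|a_-\|\le D/2$, the braces are at most $1+P_-P_+/2$. We also have $|X|^2=|\bar\chi|^2(|U|^2+|V|^2)+2\re(\bar\chi^2UV^*)$. Therefore
\be
\cS^2\ \ge\ \kappa^2P_{\rm eff}^2\,\frac{N_0}{f}\Big[\eta\,|\bar\chi|^2+\re\big(c\,\bar\chi^2\big)\Big],
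\qquad P_{\rm eff}=\frac{P_-+P_+}{\sqrt{1+P_-P_+/2}},
\label{eq:general}
\ee
with equality when only one beam is polarized. The continuum enters only through two numbers,
\be
\eta=\frac{\int d\Phi\,(|U|^2+|V|^2)/D}{\int d\Phi\,\|h\|^2},\qquad
c=\frac{2\int d\Phi\,UV^*/D}{\int d\Phi\,\|h\|^2}.
\ee
They have the following properties.
\begin{itemize}
\item The Cauchy--Schwarz inequality gives $|c|\le\eta\le1$. For a resolved final state $|U|^2+|V|^2=|h|^2D$ at every point, so $\eta=1$ for any continuum.

\item The number $c$ is real at tree level if the $Z$ width is neglected, as it is in Ref.~\cite{BPS}. To see this, apply time reversal followed by a rotation by $\pi$ about $\hat y$. This reverses the $y$ component of every momentum and spin vector, and it preserves all helicities. It conjugates a tree amplitude with real propagators, up to a phase that depends only on the final state. That phase cancels in $U$ and $V$, as do the phases of CKM factors and of resonant propagators shared by $a_\pm$ and $h$. Mirror-image events therefore have complex conjugate values of $UV^*/D$, and the integral is real.

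\item The phase of $\bar\chi$ runs from $-\pi$ to $0$ as the collision energy crosses the resonance. At the energy where $\arg\bar\chi=-3\pi/4$, the square $\bar\chi^2$ is imaginary and the term containing $c$ vanishes.
\end{itemize}
At this working point we obtain our main result,
\be
\boxed{\ \cS\ \ge\ |\kappa|\,P_{\rm eff}\,|\bar\chi|\,\sqrt{\frac{L\sigma_0}{f}\sum_i\cB_i\,\epsilon_i\,\eta_i}\ }
\label{eq:main}
\ee
where the sum runs over disjoint event samples and $\eta_i=1$ for each resolved one. The continuum amplitudes are needed to construct $w$, but neither their size nor their shape affects the significance of a resolved sample.

We add three remarks on the scope of this result.
\begin{itemize}
\item The reality of $c$ is not essential. One can split the luminosity equally between two energies at which $\bar\chi^2$ has opposite values. The term containing $c$ then cancels for any complex $c$, so Eq.~(\ref{eq:main}) holds for a continuum with arbitrary absorptive phases.

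\item With one polarized beam the weight is optimal among observables linear in $\kappa$. For any other weight $w'$, the Cauchy--Schwarz inequality gives $[\int w'\re(qX)]^2/\int w'^2D\le\int[\re(qX)]^2/D$, with equality for $w'=w$. Since $|c|\le\eta\le1$, no such observable can exceed $\cS^2=2\kappa^2P_-^2N_0|\bar\chi|^2/f$ at a given energy.

\item The information is not concentrated near zeros of the continuum, because $|X|^2/D\le2|\bar\chi|^2\|h\|^2$ pointwise. Removing a region that holds a fraction $\xi$ of the Higgs decays lowers the bracket in Eq.~(\ref{eq:general}) by at most $2\xi|\bar\chi|^2$. Rare events with large weights can therefore be dropped.
\end{itemize}

\section{Numerical results}
\label{sec:num}

We apply Eq.~(\ref{eq:main}) to the processes
\be
e^-e^+\to\tau^-\tau^+,\qquad e^-e^+\to WW^*\to\ell\nu jj .
\ee
All numbers below come from evaluating the displayed formulas. No events were simulated.

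\subsection{Formalism}

We adopt the machine parameters of Refs.~\cite{dEnterria,BPS}: $L=10\ {\rm ab}^{-1}$, $M_H=125$ GeV, and a Gaussian energy spread $\delta=\Gamma_H=4.1$ MeV. We accept final-state masses above 120 GeV, the basic cut of Ref.~\cite{BPS}. We also use the same ISR function~\cite{Jadach}. For a small fractional loss $z$ in $s$ it equals $K\beta z^{\beta-1}$, where
\begin{gather}
\beta=\frac{2\alpha}{\pi}\left(\ln\frac{s}{m_e^2}-1\right)=0.11064,\\
K=\frac{1+\beta/2}{\Gamma(1+\beta)}\exp\left[\frac\beta4+\frac\alpha\pi\left(\frac{\pi^2}{3}-\frac12\right)-\gamma_E\beta\right]=1.0816 .
\end{gather}
The correction at larger $z$ is negative, so
\be
f\le K\big[1-(120/125)^2\big]^\beta=0.816 .
\ee
The mean energy loss inside the window is only 0.5 GeV, which supports treating the continuum as constant there.

To find $\bar\chi$ we write the propagator near the pole, at annihilation energy $E$, as
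\be
\chi=-\frac{i\Gamma_H}{2}\int_0^\infty dt\;e^{i(E-M_H)t-\Gamma_Ht/2}.
\ee
Let the nominal collision energy be $M_H+\Delta$. The Gaussian average replaces $e^{i(E-M_H)t}$ by $e^{i\Delta t-\delta^2t^2/2}$. The average over the radiated energy $zM_H/2$ multiplies this by $K\Gamma(1+\beta)(iM_Ht/2)^{-\beta}$. We have extended the $z$ integral to infinity, which changes $\bar\chi$ by less than $10^{-4}$. With $g=\Gamma_H/2\delta=1/2$, the result is
\begin{gather}
\bar\chi=-i\,e^{-i\pi\beta/2}\,gK\Gamma(1+\beta)\left(\frac{2\delta}{M_H}\right)^{\beta}F(\Delta/\delta),\label{eq:chibar}\\
F(x)=\int_0^\infty du\;u^{-\beta}e^{ixu-gu-u^2/2}.
\end{gather}
We evaluate $F$ in the Appendix. On the peak $|\bar\chi|=0.1723$. The identity $|\chi|^2=-\im\chi$ then gives $r=0.170$ and $r\sigma_0=0.278$ fb, which reproduces the known 0.28 fb~\cite{dEnterria}.

The condition $\arg\bar\chi=-3\pi/4$ is met at
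\be
\Delta=-4.5\ {\rm MeV},\qquad |\bar\chi|^2=0.0221,\qquad \frac{L\sigma_0|\bar\chi|^2}{f}=443 .
\ee
We round the last number down. For $\kappa=1$, Eq.~(\ref{eq:main}) becomes
\be
\cS\ \ge\ P_{\rm eff}\sqrt{440\sum_i\cB_i\epsilon_i\eta_i}\ .
\label{eq:master}
\ee
We consider $(P_-,P_+)=(80\%,0)$, $(80\%,30\%)$ and $(80\%,80\%)$, for which $P_{\rm eff}=0.800$, $1.039$ and $1.393$.

The shift from the peak retains 74\% of $|\bar\chi|^2$. With one polarized beam, a resolved sample thus reaches $\sqrt{0.74/2}=61\%$ of the ceiling of Section~\ref{sec:theory}, which is highest on the peak. The two-energy scheme uses $\Delta=\pm6.1$ MeV and gives significances 10\% below those we quote.

\subsection{Analysis of the $\tau^+\tau^-$ channel}

We neglect corrections of relative order $m_\tau/M_H$ and quantize the $\tau$ spins along the $\tau^-$ direction. The continuum produces the states $\up\up$ and $\dn\dn$, with amplitudes $a_\sigma^\up$ and $a_\sigma^\dn$ for $\sigma=\pm$. The Higgs produces $\up\dn$ and $\dn\up$, each with amplitude $h_0$. If the $\tau$ spins are summed over, $U=V=0$. The same helicity mismatch suppresses the $b\bar b$ asymmetry of Ref.~\cite{BPS} by $m_b/M_H$. Unlike a $b$ jet, however, a $\tau$ decay analyzes the spin with full power.

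In a decay to a neutrino and pions, the neutrino helicity is fixed and the pions have no spin. The decay amplitude is then one linear functional of the $\tau$ spin state. It projects onto a definite spin direction, the polarimeter vector, which is a known function of the momenta~\cite{Kuhn95}. We use the modes with one, two and three pions, whose total branching fraction is $b=0.545$~\cite{PDG}. We assume that the $\tau$ momenta are reconstructed, for which impact-parameter methods exist~\cite{Kuhn93,Jeans}. When both leptons decay in these modes the final state is resolved, and $\eta=1$.

Suppose instead that only the $\tau^-$ is analyzed. Its decay supplies factors $\xi_\up$ and $\xi_\dn$ with $|\xi_{\up,\dn}|^2=(1\pm u)/2$, where $u$ is the cosine of the polar angle of the polarimeter vector. The phase-space measure is uniform in $u$ and in the relative phase $\psi$ of the two factors. As vectors in the spin space of the $\tau^+$, the amplitudes are
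\be
a_\sigma=(a_\sigma^\up\xi_\up,\ a_\sigma^\dn\xi_\dn),\qquad h=h_0\,(\xi_\dn,\ \xi_\up).
\ee
Define $\Sigma=\sum_\sigma(|a_\sigma^\up|^2+|a_\sigma^\dn|^2)$ and $P_\tau=\sum_\sigma(|a_\sigma^\up|^2-|a_\sigma^\dn|^2)/\Sigma$. Then $\|h\|^2=|h_0|^2$ and $D=\Sigma(1+P_\tau u)/2$, neither of which depends on $\psi$. The $\psi$ average of $|U|^2+|V|^2$ is $|h_0|^2\Sigma(1-u^2)/4$. At each production angle we therefore have
\be
\eta=\int_{-1}^1\frac{du}{2}\,\frac{1-u^2}{2(1+P_\tau u)}
=\int_{-1}^1\frac{du}{2}\,\frac{1-u^2}{2(1-P_\tau^2u^2)}\ \ge\ \frac13 .
\ee
The same holds if only the $\tau^+$ is analyzed. Adding the samples gives
\be
\eta_{\tau\tau}\ \ge\ b^2+\tfrac23\,b(1-b)=0.462 .
\ee
The branching fraction is $\cB=0.063$, and the cut $5^\circ<\theta<175^\circ$ has $\epsilon=0.996$. We also show results for $\epsilon=0.65$, the efficiency assigned to hadronic $\tau$ pairs in Ref.~\cite{dEnterria}. The bounds are listed in Table~\ref{tab:tau}. With one polarized beam this channel alone gives $\cS\ge2.8$, although its continuum cross section is about 10 pb.

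\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline\hline
Sample & $\cB\epsilon\eta$ & $(80\%,0)$ & $(80\%,30\%)$ & $(80\%,80\%)$\\
\hline
Angular cut only & 0.0290 & 2.8 & 3.7 & 4.9\\
$\epsilon=0.65$ & 0.0189 & 2.3 & 2.9 & 4.0\\
\hline\hline
\end{tabular}
\caption{Lower bounds on $\cS$ in the $\tau^+\tau^-$ channel for three choices of $(P_-,P_+)$. Our bounds are rounded down in all tables.}
\label{tab:tau}
\end{table}

\subsection{Analysis of the $WW$ channel}

We take the final fermions massless and keep the diagrams of Ref.~\cite{BPS}, in which $\gamma$, $Z$, $\nu$ or Higgs exchange produces two possibly off-shell $W$ bosons. Summed over the three lepton flavors, $\cB=2\times0.214\times0.676\times0.324=0.0937$~\cite{dEnterria}. The $V-A$ coupling fixes all four final helicities, and the neutrino momentum follows from momentum conservation. The only unmeasured label that matters is which jet came from the quark and which from the antiquark.

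Half of all hadronic $W$ decays contain a charm quark or antiquark, and the lepton charge determines which of the two it is. A charm tag therefore resolves the final state, with no need to measure a jet charge. For tagged events $\eta=1$.

For untagged events we work in the rest frame of the dijet, with jet axis $\hat n$. The quark current is a circular polarization vector $e$ transverse to $\hat n$, and exchanging the jets replaces $e$ by $e^*$. The amplitudes are $a_\sigma=e^\dagger A_\sigma$ and $h=e^\dagger H$, with complex three-vectors $A_\sigma$ and $H$ that do not depend on $\hat n$. The sum over the two assignments produces the projector $\Pi=1-\hat n\hat n^T$. Hence
\be
\frac{|U|^2+|V|^2}{D}=\frac{H^\dagger\Pi R\,\Pi H}{\Tr(\Pi R)},\qquad
\|h\|^2=H^\dagger\Pi H,\qquad
R=\frac{\sum_\sigma A_\sigma A_\sigma^\dagger}{\sum_\sigma A_\sigma^\dagger A_\sigma}.
\ee
We prove in the Appendix that every positive semidefinite $R$ of unit trace satisfies the matrix inequality
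\be
Q\equiv\int\frac{d\Omega_n}{4\pi}\,\frac{\Pi R\,\Pi}{\Tr(\Pi R)}\ \ge\ \frac{7}{75}.
\label{eq:Q}
\ee
The angular average of $\|h\|^2$ is $\frac23H^\dagger H$. Untagged events thus have $\eta\ge7/50$, provided the cuts do not restrict $\hat n$. For a constant charm-tagging efficiency $\epsilon_c$ and negligible mistagging,
\be
\eta_{WW}\ \ge\ \frac{\epsilon_c}{2}+\frac{7}{50}\left(1-\frac{\epsilon_c}{2}\right).
\ee
This equals 0.57 for an ideal tag. It equals 0.441 at the working point of Ref.~\cite{dEnterria}, which has $\epsilon_c=0.7$ and a light-jet mistag rate of 0.1\%. The untagged bound is a worst case. Since $\Tr Q=1$, a randomly oriented $H$ would give $\eta=1/2$ on average.

To suppress reducible backgrounds, Refs.~\cite{dEnterria,BPS} require
\be
E_{j_1,j_2}<52,\,45\ {\rm GeV},\quad E_\ell>10\ {\rm GeV},\quad E_{\rm miss}>20\ {\rm GeV},\quad m_{\ell\nu}>12\ {\rm GeV}.
\label{eq:cuts}
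\ee
Let the $\ell\nu$ system have energy $k_0$ and momentum $k$. Since $k_0+k\le\sqrt s$, we have $k_0-k\ge m_{\ell\nu}^2/\sqrt s$. It follows that
\be
E_\ell,\,E_\nu\ge\frac{k_0-k}{2}\ge\frac{m_{\ell\nu}^2}{2\sqrt s},\qquad
E_j\le\frac{\sqrt s-k_0+k}{2}\le\frac{s-m_{\ell\nu}^2}{2\sqrt s}.
\ee
For $m_{\ell\nu}>71$ GeV these limits are 20.2 GeV and 42.3 GeV, so every such event passes Eq.~(\ref{eq:cuts}) for all $\hat n$. In the narrow-width approximation for the resonant $W$, these events make up half of the Higgs decays in this channel. We keep only this half and set $\epsilon=1/2$.

The results are in Table~\ref{tab:WW}. With one polarized beam and the same cuts as Ref.~\cite{BPS}, the significance rises from 0.47 to at least 1.3 with no flavor tag, and to at least 2.7 with an ideal one. The last row of bounds shows what would be available if the reducible backgrounds could be removed without Eq.~(\ref{eq:cuts}).

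\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline\hline
Sample & $\cB\epsilon\eta$ & $(80\%,0)$ & $(80\%,30\%)$ & $(80\%,80\%)$\\
\hline
$\epsilon=1/2$, no tag & 0.0065 & 1.3 & 1.7 & 2.3\\
$\epsilon=1/2$, $\epsilon_c=0.7$ & 0.0206 & 2.4 & 3.1 & 4.1\\
$\epsilon=1/2$, $\epsilon_c=1$ & 0.0267 & 2.7 & 3.5 & 4.7\\
$\epsilon=1$, $\epsilon_c=1$ & 0.0534 & 3.8 & 5.0 & 6.7\\
\hline
Ref.~\cite{BPS}, basic cuts & -- & 0.47 & 2.0 & --\\
Ref.~\cite{BPS}, 10 MeV window & -- & 0.80 & 2.9 & --\\
\hline\hline
\end{tabular}
\caption{Lower bounds on $\cS$ in the semi-leptonic $WW$ channel. The positron polarization is transverse in our rows and longitudinal in those of Ref.~\cite{BPS}.}
\label{tab:WW}
\end{table}

We compare with the values of Ref.~\cite{BPS} as printed. The check in the Appendix indicates that its single-spin entries with polarized positrons describe a pure positron helicity rather than 30\% polarization. If so, the like-for-like gain in the $(80\%,30\%)$ column is larger than the table shows.

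\subsection{Analysis summary}

Both channels use the same run, and Table~\ref{tab:sum} gives their combination. The first row assumes perfect efficiencies, as the $WW$ analysis of Ref.~\cite{BPS} does. The second uses the benchmark efficiencies. The third drops $W\to\tau\nu$, the hardest of the $WW$ modes to reconstruct. All entries scale as $\sqrt L$. Raising the mass cut to 124 GeV gives $f\le0.684$ and increases them by 9\%.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline\hline
$WW$ and $\tau^+\tau^-$ & $\sum\cB\epsilon\eta$ & $(80\%,0)$ & $(80\%,30\%)$ & $(80\%,80\%)$\\
\hline
Ideal tagging & 0.0557 & 3.9 & 5.1 & 6.8\\
Benchmark efficiencies & 0.0395 & 3.3 & 4.3 & 5.8\\
Ideal tagging, $W\to e\nu,\mu\nu$ & 0.0468 & 3.6 & 4.7 & 6.3\\
\hline\hline
\end{tabular}
\caption{Lower bounds on the combined significance for $10\ {\rm ab}^{-1}$, a mass cut of 120 GeV, and $\epsilon=1/2$ in the $WW$ channel.}
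\label{tab:sum}
\end{table}

Because $\langle T\rangle$ is linear in $\kappa$, it measures the sign of $y_e$ relative to the $W$ and $\tau$ couplings. The statistical error on $\kappa$ is $1/\cS$, below 0.20 for ideal tagging at $(80\%,30\%)$. For a complex coupling, $\cM_{\dn\up}$ contains $\kappa^*$ in place of $\kappa$. With unpolarized positrons the interference is then $2\re(\kappa^*p_-X)$, and the weight $\im(p_-X)/D$ measures $\im\kappa$ with the same error as $\re\kappa$.

The improvement in the upper limit is smaller than the improvement in significance, because a counting experiment grows as $\kappa^2$. The asymmetry alone gives $\kappa<1+1.645/\cS=1.32$ at 95\% CL for $\cS=5.1$, compared with 1.35 in Ref.~\cite{Fatehi}. The two methods can be combined, since $T$ is uncorrelated with any count that is symmetric in azimuth. At our working point the counting signal is $0.62\,(1+P_-P_+)$ times its unpolarized peak value. We have not included it.

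The bounds hold within the approximations stated above, and several effects lie outside them.
\begin{itemize}
\item We have not modeled detector resolution, QCD radiation or reducible backgrounds. Resolution will lower $\eta$, particularly for $\tau$ decays. An incoherent background that is nowhere larger than $\lambda$ times the continuum raises the variance by at most a factor $1+\lambda$. Ref.~\cite{Fatehi} includes these effects and finds large backgrounds before its multivariate selection, so its value of 2.0 is not on the same footing as ours.

\item We have omitted four-fermion diagrams with a single $W$. For $\mu\nu jj$ and $\tau\nu jj$ they leave $\eta=1$ unchanged in the tagged sample, but the untagged bound need not apply to them. For $e\nu jj$ they also add an incoherent background.

\item Continuum amplitudes that flip the electron helicity have relative size $m_e/E_{\rm beam}\sim10^{-5}$. For $N$ continuum events they shift $\cS$ by roughly $10^{-5}\sqrt N$, which is at most about 0.1 for $\tau^+\tau^-$ and much less for $WW$. This shift is calculable. Detector asymmetries can be cancelled by reversing both spins, which changes only the sign of $q$ in Eq.~(\ref{eq:rate}).

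\item The phase of $\bar\chi$ changes by 0.12 rad per MeV at the working point, so $M_H$ must be known at the MeV level.

\item It has not been shown that colliding beams can be both polarized and monochromatized at this luminosity~\cite{Fatehi}. Our method needs no longitudinal polarization. However, radiative self-polarization makes the two spins antiparallel and gives $|q|=|P_--P_+|$. One beam must therefore be left unpolarized or have its spin reversed.
\end{itemize}

\section{Conclusions}
\label{sec:conc}

We have derived the statistical reach of transverse-spin interference at the Higgs resonance when the full final state is used. For resolved decays, and at the energy where the averaged Higgs propagator has phase $-3\pi/4$, the irreducible continuum cancels from the significance. What remains depends on the Higgs yield, the line shape and the beam polarizations. We bounded the loss from an unanalyzed $\tau$ and from untagged jets without using the explicit continuum amplitudes.

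At parton level the $WW$ and $\tau^+\tau^-$ channels give at least $3.9\sigma$ for the SM electron Yukawa coupling with one polarized beam, compared with $0.8\sigma$ previously. With 30\% positron polarization they give at least $5.1\sigma$, compared with $2.9\sigma$. Neither result needs the final-state mass to be reconstructed at the MeV level. The next step is a detector-level study of the weight in Eq.~(\ref{eq:w}), which would determine how much of this sensitivity an experiment can retain.

\section*{Appendix}

\paragraph{The line-shape integral.}
Define $m_n=\int_0^\infty du\,u^{n-\beta}e^{-gu-u^2/2}$. Expanding $e^{-gu}$ gives
\be
m_n=\sum_{k\ge0}\frac{(-g)^k}{k!}\,2^{(n+k-1-\beta)/2}\,\Gamma\!\left(\frac{n+k+1-\beta}{2}\right),
\ee
so that $m_0=F(0)=0.9763$ and $m_1=0.57155$. With $K\Gamma(1+\beta)=1.0244$ and $(2\delta/M_H)^\beta=0.3445$, Eq.~(\ref{eq:chibar}) gives $|\bar\chi|=0.1723$ on the peak.

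Integration by parts shows that the ratios $\mu_n=m_n/m_0$ obey $\mu_{n+1}=(n-\beta)\mu_{n-1}-g\mu_n$. Their values for $n=1,\dots,10$ are
\[
0.5854,\ \ 0.5967,\ \ 0.8077,\ \ 1.320,\ \ 2.482,\ \ 5.214,\ \ 12.01,\ \ 29.91,\ \ 79.8,\ \ 226 .
\]
The series $F(x)/F(0)=\sum_n\mu_n(ix)^n/n!$ converges for all $x$ and gives
\be
\frac{F(-1.105)}{F(0)}=0.706-0.495\,i,\qquad
\frac{F(\pm1.485)}{F(0)}=0.547\,(1\pm i).
\ee
The first value has squared modulus 0.743 and phase $-0.6115$. Adding $-\pi/2-\pi\beta/2$, with $\pi\beta/2=0.1738$, gives $\arg\bar\chi=-3\pi/4$. The second pair has squared modulus 0.60 and opposite squares, as the two-energy scheme requires.

\paragraph{Proof of Eq.~(\ref{eq:Q}).}
Let $S=\re R$, which is real, symmetric and positive semidefinite with unit trace. Put $y=\hat n^TS\hat n$, so that $\Tr(\Pi R)=1-y$. Applying $1/d\ge2t-t^2d$ with $t=7/5$ gives
\be
\frac1{1-y}\ \ge\ \frac{21+49y}{25}.
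\label{eq:tangent}
\ee
We have $\Pi R\,\Pi=R-\hat n\hat n^TR-R\,\hat n\hat n^T+y\,\hat n\hat n^T$. The averages over the sphere that we need are $\langle y\rangle=1/3$, $\langle\hat n\hat n^T\rangle=1/3$, and
\be
\langle y\,\hat n\hat n^T\rangle=\frac{1+2S}{15},\qquad
\langle y^2\,\hat n\hat n^T\rangle=\frac{1+2\Tr S^2+4S+8S^2}{105}.
\ee
They give
\begin{align}
\langle\Pi R\,\Pi\rangle&=\frac R3+\frac{1+2S}{15},\\
\langle y\,\Pi R\,\Pi\rangle&=\frac R5-\frac{2\{S,R\}}{15}+\frac{1+2\Tr S^2+4S+8S^2}{105}.
\end{align}
Since $\Pi R\,\Pi\ge0$, we may multiply Eq.~(\ref{eq:tangent}) by this matrix and average. The result is
\begin{align}
\frac{375}{7}\,Q&\ \ge\ 4+2\Tr S^2+36R+10S+8S^2-14\{S,R\}\nonumber\\
&\ =\ 5+36(R-R^2)+\Big(6R-\frac73S\Big)^2+\frac{23}{9}S^2+\big(10S+2\Tr S^2-1\big).
\end{align}
We have $R-R^2\ge0$ because $0\le R\le1$, and squares of Hermitian matrices are positive semidefinite. If $s_0\ge0$ is the smallest eigenvalue of $S$, then $\Tr S^2\ge(1-s_0)^2/2\ge\frac12-s_0$. The last bracket is therefore at least $8s_0\ge0$. This proves $Q\ge35/375=7/75$.

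The constant is within 3\% of the best possible one. For $R=AA^\dagger$ with $A=(1,i,0)/\sqrt2$,
\be
Q_{zz}=\int_0^1du\,\frac{u^2(1-u^2)}{1+u^2}=\frac53-\frac\pi2=0.0959,
\ee
while $7/75=0.0933$.

\paragraph{Check against the $b\bar b$ asymmetry.}
We test the normalization of Eq.~(\ref{eq:rate}) by computing the $\sin\phi$ asymmetry of Ref.~\cite{BPS} on the peak. For electron chirality $i$ and quark chirality $j$, the leading continuum amplitudes have the form $e^2G_{ij}(1\pm\cos\theta)$, with
\be
G_{ij}=Q_eQ_b+\frac{s\,g_i^eg_j^b}{s-M_Z^2},\qquad g=\frac{T_3-Qs_W^2}{s_Wc_W}.
\ee
For $s_W^2=0.231$ we have $(G_{LL},G_{LR},G_{RL},G_{RR})=(1.702,\,0.084,\,-0.842,\,0.547)$. The two quark spin states that the Higgs produces each have continuum amplitude $e^2G_i(2m_b/\sqrt s)\sin\theta$, where $G_i=(G_{iL}+G_{iR})/2$. Only $\im\bar\chi=-r$ contributes to the $\sin\phi$ moment. A positron beam of mean helicity $P_L$ weights the terms with $i=L,R$ by $1\pm P_L$. Dividing the weighted event count by the square root of the total count, as Ref.~\cite{BPS} does, gives
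\be
\cS_{b\bar b}=P_-\,r\sqrt{\frac{N_0}{f}}\;\frac{\sqrt3\,\pi m_b}{4\sqrt s}\;
\frac{|(1+P_L)G_L+(1-P_L)G_R|}{\sqrt{(1+P_L)\sum_jG_{Lj}^2+(1-P_L)\sum_jG_{Rj}^2}}.
\ee
We take $\cB=0.582$, $\epsilon=0.8$ and $P_-=0.8$. For $P_L=0$ the result runs from 0.15 to 0.23 as $m_b$ goes from 2.8 to 4.2 GeV, which brackets the value 0.19 of Ref.~\cite{BPS}.

Ratios to the $P_L=0$ result do not depend on $m_b$. We find 1.97 and 0.55 for $P_L=\pm1$, and 1.33 and 0.63 for $P_L=\pm0.3$. The corresponding ratios in Table~1 of Ref.~\cite{BPS} are $0.37/0.19=1.95$ and $0.11/0.19=0.58$, which agree with the fully polarized case.

\begin{thebibliography}{99}
\bibitem{Jadach} S.~Jadach and R.~A.~Kycia, Phys.\ Lett.\ B {\bf 755}, 58 (2016).
\bibitem{Greco} M.~Greco, T.~Han and Z.~Liu, Phys.\ Lett.\ B {\bf 763}, 409 (2016).
\bibitem{dEnterria} D.~d'Enterria, A.~Poldaru and G.~Wojcik, ``Measuring the electron Yukawa coupling via resonant $s$-channel Higgs production at FCC-ee,'' arXiv:2107.02686.
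\bibitem{Fatehi} A.~Fatehi, R.~Jafari Seyedabad, A.~Amiri, K.~Azizi, D.~d'Enterria, L.~Portales and M.~Selvaggi, ``Probing the electron Yukawa coupling via resonant Higgs boson production at FCC-ee via $e^+e^-\to H\to WW^*$ in lepton-plus-jets final states,'' arXiv:2604.24152.
\bibitem{BPS} R.~Boughezal, F.~Petriello and K.~\c{S}im\c{s}ek, ``Transverse spin asymmetries and the electron Yukawa coupling at an FCC-ee,'' arXiv:2407.12975.
\bibitem{Hikasa} K.~Hikasa, Phys.\ Rev.\ D {\bf 33}, 3203 (1986).
\bibitem{Wen} X.-K.~Wen, B.~Yan, Z.~Yu and C.-P.~Yuan, Phys.\ Rev.\ Lett.\ {\bf 131}, 241801 (2023); arXiv:2603.18951.
\bibitem{AtwoodSoni} D.~Atwood and A.~Soni, Phys.\ Rev.\ D {\bf 45}, 2405 (1992).
\bibitem{Davier} M.~Davier, L.~Duflot, F.~Le Diberder and A.~Roug\'e, Phys.\ Lett.\ B {\bf 306}, 411 (1993).
\bibitem{Diehl} M.~Diehl and O.~Nachtmann, Z.\ Phys.\ C {\bf 62}, 397 (1994).
\bibitem{Panico} G.~Panico, F.~Riva and A.~Wulzer, Phys.\ Lett.\ B {\bf 776}, 473 (2018).
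\bibitem{lightq} ``Detecting traces of light-quark Yukawa couplings to the Higgs boson in fragmentation products,'' arXiv:2508.05914; ``Unveiling light-quark Yukawa flavor structure via dihadron fragmentation at lepton colliders,'' arXiv:2512.16492.
\bibitem{BBGH} V.~Barger, M.~S.~Berger, J.~F.~Gunion and T.~Han, ``Higgs boson physics in the $s$-channel at $\mu^+\mu^-$ colliders,'' arXiv:hep-ph/9602415.
\bibitem{BHZ} V.~Barger, T.~Han and C.-G.~Zhou, Phys.\ Lett.\ B {\bf 480}, 140 (2000).
\bibitem{Kuhn95} J.~H.~K\"uhn, Phys.\ Rev.\ D {\bf 52}, 3128 (1995).
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys.\ Rev.\ D {\bf 110}, 030001 (2024).
\bibitem{Kuhn93} J.~H.~K\"uhn, Phys.\ Lett.\ B {\bf 313}, 458 (1993).
\bibitem{Jeans} D.~Jeans, Nucl.\ Instrum.\ Meth.\ A {\bf 810}, 51 (2016).
\end{thebibliography}

\end{document}
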